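\documentclass{elsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\begin{frontmatter}

\title{Short proofs of two theorems on Kempisty spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
V.~Mykhaylyuk proved that Valdivia compacts are Kempisty spaces
and that the class of compact Kempisty spaces is closed under
arbitrary products. We give short direct proofs of both theorems.
Their common step is the choice of a largest finite set of
coordinates shared by a nonmeager set of points of the Baire
factor. No topological game and no earlier theorem on joint
continuity is used.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Quasi-continuity, a weakening of continuity due to Kempisty
\cite{K}, is often all that a theorem on joint continuity requires
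of one of the variables. This note deals with the case in which
the other variable ranges over a compact space that need not be
metrizable.

For $f:X\times Y\to Z$ we write $f^x(y)=f_y(x)=f(x,y)$. Suppose
that every $f^x$ is continuous. Then $f$ is a {\it $KC$-mapping}
if $f_y$ is quasi-continuous for all $y\in Y$. It is a {\it
$\overline{K}C$-mapping} if this holds for a dense set of points
$y$, and a {\it $\widetilde{K}C$-mapping} if it holds for a dense
$G_\delta$-set of them. When $Z=\mathbb R$ we speak of functions.
The {\it Namioka property} of $f$, named after \cite{Na}, is joint
continuity at all points of $G\times Y$ for some dense
$G_\delta$-set $G\subseteq X$. One calls $Y$ a {\it Kempisty
space} if all $KC$-functions on $X\times Y$ have this property
whenever $X$ is a Baire space.

For separately continuous functions, Valdivia compacts were
treated by R.~Deville and G.~Godefroy \cite{DG} and by A.~Bouziad
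\cite{Bo1}, and products by Bouziad \cite{Bo1,Bo2}. V.~Mykhaylyuk
\cite{M1} proved the stronger results that Valdivia compacts and
arbitrary products of compact Kempisty spaces are Kempisty spaces.
His proof of the first result starts from the known case of a
metrizable compact and builds a strategy in the Choquet game. For
products he uses the game again to pass to finitely many factors,
and then gives a separate argument for two factors. Games are also
the tool in A.~K.~Mirmostafaee's paper \cite{Mi}, where $Y$ is a
Valdivia compact and the mapping $x\mapsto f^x$ is itself assumed
quasi-continuous for the pointwise topology.

The argument closest to ours is Mykhaylyuk's game-free proof for
separately continuous functions and Valdivia compacts
\cite[Theorems 2.4 and 3.1]{M2}. It attaches to each $x$ a finite
set of coordinates which determines $f^x$ up to $\varepsilon$, and
bounds the size of this set by Baire category. We borrow this
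opening. In \cite{M2} it is followed by a recursive construction,
which uses continuity in the first variable and yields, by
contradiction, a countable set of coordinates common to an open
set of points. A second category argument then makes that set
finite.

We show that a single extremal choice can replace all these later
steps, provided that one works with nonmeager sets in place of
open ones (Proposition 2.2). It is the familiar choice of the root
of a $\Delta$-system, and it requires no hypothesis on the first
variable. (For another use of maximal finite configurations in
this subject see \cite{M3}.) In Section 3 we deduce the main
theorem of \cite{M1} and its corollaries. In Section 4 we prove the
product theorem for all factors at once. In Section 5 the same
tools give the theorem of \cite{M1} on metrizable ranges.

\section{Definitions and two auxiliary assertions}

A mapping $g:X\to Z$ is {\it quasi-continuous} if, for all open
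$U\subseteq X$ and $O\subseteq Z$, the set $U\cap g^{-1}(O)$ is
empty or has an interior point. From now on $(Z,d)$ is a metric
space, and $\omega_g(A)$ is the diameter of $g(A)$. For compact
$Y$, the space $C(Y)$ of continuous real functions carries the
supremum norm.

For $y\in[0,1]^T$ let ${\rm supp}\,y=\{t\in T:y(t)\ne0\}$, and let
$\Sigma$ consist of the points with countable (possibly finite)
support. Up to homeomorphism, the {\it Corson compacts} are the
compact sets $Y\subseteq\Sigma$, and the {\it Valdivia compacts}
are the compact sets $Y\subseteq[0,1]^T$ in which $Y\cap\Sigma$ is
dense.

Meager always means meager in $X$. A statement holds {\it for
almost all} $x\in A$ if the points of $A$ where it fails form a
meager set. We call $A$ {\it thick} in a nonempty open set $V$ if
$A\cap V'$ is nonmeager for every nonempty open $V'\subseteq V$.
In that case $A$ is thick in every such $V'$. The sets $A$ below
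need not have the Baire property.

We recall three standard facts, with their reasons.

(F1) {\it Let $g:X\to Z$ be quasi-continuous and $\varepsilon>0$.
Every nonempty open set contains a nonempty open set $V$ with
$\omega_g(V)\le\varepsilon$. If $D$ is a dense subset of an open
set $V$, then $\omega_g(V)=\omega_g(D)$.}

The first claim and the inclusion $g(V)\subseteq\overline{g(D)}$
are immediate from the definition.

(F2) {\it A nonmeager subset $A$ of an open set $U$ is thick in
some nonempty open set $V\subseteq U$.}

This is the Banach category theorem (cf.\ \cite[Chapter 16]{O}).
If it failed, a maximal disjoint family of nonempty open sets
$V_i\subseteq U$ with $A\cap V_i$ meager would have union dense in
$U$. Write $A\cap V_i=\bigcup_{n\in\mathbb N}M_{i,n}$ with
$M_{i,n}$ nowhere dense. The sets $\bigcup_iM_{i,n}$ and
$U\setminus\bigcup_iV_i$ would be nowhere dense and would cover
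$A$.

(F3) {\it Let $X$ be a Baire space and let $f:X\times Y\to Z$ be
continuous in the second variable. Suppose that for each
$\varepsilon>0$ every nonempty open subset of $X$ contains a
nonempty open $V$ with $\sup_{y\in Y}\omega_{f_y}(V)\le\varepsilon$.
Then $f$ has the Namioka property. For compact $Y$ the converse
holds.}

Indeed, the union $G_n$ of all such $V$ for $\varepsilon=1/n$ is
open and dense. If $x_0\in\bigcap_nG_n$, then $f^x\to f^{x_0}$
uniformly as $x\to x_0$, so $f$ is continuous at every point of
$\{x_0\}\times Y$. Conversely, for compact $Y$, continuity at
these points implies the uniform convergence.

Our first assertion reduces the Namioka property to a finite
approximation. Its $3\varepsilon$-estimate also occurs in the
proof of \cite[Lemma 3.2]{M1}.

\begin{proposition}
Let $X$ be a Baire space and $B$ a dense subset of a space $Y$.
Let $f:X\times Y\to Z$ be continuous in the second variable, with
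$f_b$ quasi-continuous for all $b\in B$. Suppose that for every
$\varepsilon>0$ and every nonempty open $U\subseteq X$ there are a
nonmeager set $A\subseteq U$ and a finite set $N\subseteq B$ such
that each $b\in B$ has a point $c\in N$ with
\begin{equation}\label{net}
d(f(x,b),f(x,c))\le\varepsilon\quad\mbox{for almost all }x\in A.
\end{equation}
Then $f$ has the Namioka property.
\end{proposition}

{\bf Proof.} Given $\varepsilon$ and $U$, take $A$ and $N$. By
(F2), $A$ is thick in some $V\subseteq U$. By (F1) we may shrink
$V$ so that $\omega_{f_c}(V)\le\varepsilon$ for all $c\in N$. Let
$b\in B$ and let $c$ be as in (\ref{net}). By thickness, the set
$D$ of those $x\in V$ which satisfy the inequality in (\ref{net})
is dense in $V$. Hence
$\omega_{f_b}(V)=\omega_{f_b}(D)\le3\varepsilon$. For fixed
$x',x''\in V$ the inequality $d(f(x',y),f(x'',y))\le3\varepsilon$
extends by continuity from $y\in B$ to all $y\in Y$, and (F3)
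applies.~$\diamondsuit$

The second assertion is the extremal choice.

\begin{proposition}
Let $A_0\subseteq X$ be nonmeager, and let a finite subset $T_x$
of a set $T$ be given for each $x\in A_0$. Then there are a
nonmeager set $A\subseteq A_0$ and a finite set $S\subseteq T$
such that, for every countable $C\subseteq T$,
$$
T_x\cap C\subseteq S\quad\mbox{for almost all }x\in A.
$$
\end{proposition}

{\bf Proof.} Passing to a nonmeager subset of $A_0$, we may assume
that all $T_x$ have the same size $m$. Put $A(S)=\{x\in
A_0:S\subseteq T_x\}$. This set is nonmeager for $S=\emptyset$ and
empty for $|S|>m$. Choose $S$ of the largest size for which
$A=A(S)$ is nonmeager. The points $x\in A$ with $T_x\cap
C\not\subseteq S$ form the set $\bigcup_{t\in C\setminus
S}A(S\cup\{t\})$, a countable union of meager
sets.~$\diamondsuit$

\section{The Namioka property on Valdivia compacts}

For $Z=\mathbb R$ the next statement is \cite[Theorem 3.1]{M1}.

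\begin{theorem}
Let $X$ be a Baire space, $Y\subseteq[0,1]^T$ a compact set, and
$B\subseteq Y\cap\Sigma$ a dense subset of $Y$. If $f:X\times Y\to
Z$ is continuous in the second variable and $f_b$ is
quasi-continuous for all $b\in B$, then $f$ has the Namioka
property.
\end{theorem}

{\bf Proof.} Fix $\varepsilon>0$ and a nonempty open $U\subseteq
X$. Each $f^x$ is uniformly continuous on $Y$. So there are a
finite $T_x\subseteq T$ and $n_x\in\mathbb N$ such that, for
$u,v\in Y$,
$$
|u(t)-v(t)|<1/n_x\ \mbox{ for all }t\in T_x
\quad\Longrightarrow\quad d(f(x,u),f(x,v))\le\varepsilon .
$$
As $X$ is a Baire space, $A_0=\{x\in U:n_x=n\}$ is nonmeager for
some $n$. Take $A\subseteq A_0$ and $S$ from Proposition 2.2.

The cube $[0,1]^S$ is totally bounded. Hence there is a finite
$N\subseteq B$ such that each $b\in B$ has a point $c\in N$ with
$|b(t)-c(t)|<1/n$ for all $t\in S$. Outside the countable set
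$C={\rm supp}\,b\cup{\rm supp}\,c$ we have $b(t)=c(t)=0$. For
almost all $x\in A$ we have $T_x\cap C\subseteq S$, and then
$|b(t)-c(t)|<1/n$ for all $t\in T_x$. This gives (\ref{net}), and
Proposition 2.1 applies.~$\diamondsuit$

\begin{corollary}
Let $X$ be a Baire space. The Namioka property holds for all
$\overline{K}C$-functions on $X\times Y$ if $Y$ is a Corson
compact, and for all $\widetilde{K}C$-functions on $X\times Y$ if
$Y$ is a Valdivia compact.
\end{corollary}

{\bf Proof.} Embed $Y$ as in the definition, and let $B$ consist of
those $b\in Y\cap\Sigma$ for which $f_b$ is quasi-continuous. We
need $B$ to be dense in $Y$, which is clear in the first case. In
the second case the dense subspace $Y\cap\Sigma$ is regular and
countably compact, hence Baire. So it meets every dense
$G_\delta$-subset of $Y$ in a dense set.~$\diamondsuit$

\begin{corollary}
Valdivia compacts are Kempisty spaces.
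\end{corollary}

\section{Arbitrary products of Kempisty spaces}

For products we make the extremal choice once more, now among
separated sets. The idea of bounding the size of such sets by
category is taken from \cite[Proposition 4.3]{M1}, which builds on
\cite{Bo2}.

\begin{proposition}
Let $X$ be a Baire space and $Y$ a compact space. Let $\mathcal H$
be a set of functions on $X\times Y$ which are continuous in the
second variable and have the Namioka property. Suppose that
$\{h^x:h\in\mathcal H\}$ is totally bounded in $C(Y)$ for each
$x\in X$. Then for every $\delta>0$ and every nonmeager
$A_0\subseteq X$ there are a nonmeager $A\subseteq A_0$ and a
finite cover $\mathcal W$ of $Y$ by nonempty open sets such that,
for each $h\in\mathcal H$ and $W\in\mathcal W$,
$$
\omega_{h^x}(W)\le\delta\quad\mbox{for almost all }x\in A.
$$
\end{proposition}

{\bf Proof.} For finite $E\subseteq\mathcal H$ put
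$$
A(E)=\{x\in A_0:\|g^x-h^x\|>\delta/5\mbox{ for all distinct
}g,h\in E\}.
$$
By total boundedness, each $x$ has an integer $m_x$ such that
$x\in A(E)$ implies $|E|\le m_x$. Passing to a nonmeager subset of
$A_0$, we may assume that $m_x$ is constant. Choose $E$ of the
largest size for which $A(E)$ is nonmeager. If $h\in\mathcal
H\setminus E$, then $A(E\cup\{h\})$ is meager. So for each
$h\in\mathcal H$ and almost all $x\in A(E)$ there is $g\in E$,
depending on $h$ and $x$, with $\|h^x-g^x\|\le\delta/5$.

By (F2), $A(E)$ is thick in some $V$. By (F3) we may shrink $V$ so
that $\|g^{x'}-g^{x''}\|\le\delta/5$ for all $g\in E$ and
$x',x''\in V$. Put $A=A(E)\cap V$ and fix $x_0\in V$. Choose a
finite cover $\mathcal W$ of $Y$ by nonempty open sets on which
each $g^{x_0}$, $g\in E$, has oscillation at most $\delta/5$. For
each $h\in\mathcal H$ and almost all $x\in A$, the function $h^x$
is within $2\delta/5$ of one of these $g^{x_0}$. Its oscillation
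on each $W\in\mathcal W$ is then at most $\delta$.~$\diamondsuit$

For $u\in\prod_{t\in T}Y_t$ and $z\in Y_t$, let $u[t,z]$ be the
point obtained from $u$ by changing its $t$-th coordinate to $z$.
The case of two factors in the following theorem is
\cite[Theorem 4.4]{M1}.

\begin{theorem}
Let $X$ be a Baire space, $Y=\prod_{t\in T}Y_t$ a product of
compact spaces, and $f$ a $KC$-function on $X\times Y$. Suppose
that for all $u\in Y$ and $t\in T$ the function $(x,z)\mapsto
f(x,u[t,z])$ on $X\times Y_t$ has the Namioka property. Then so
does $f$.
\end{theorem}

{\bf Proof.} We may assume that $Y\ne\emptyset$. Let $B$ be the
dense set of points which differ from a fixed point of $Y$ in only
finitely many coordinates. Fix $\varepsilon>0$ and a nonempty open
$U\subseteq X$.

For $x\in U$, cover $Y$ by finitely many basic open sets on which
$f^x$ has oscillation at most $\varepsilon$. Let $T_x$ be the
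finite set of coordinates that these sets restrict. Then
$|f(x,u)-f(x,v)|\le\varepsilon$ whenever $u$ and $v$ agree on
$T_x$. Proposition 2.2 gives a nonmeager $A_0\subseteq U$ and a
set $S=\{t_1,\dots,t_k\}$ of $k\ge0$ coordinates such that, for
any $u,v\in B$ which agree on $S$,
\begin{equation}\label{tail}
|f(x,u)-f(x,v)|\le\varepsilon\quad\mbox{for almost all }x\in A_0
\end{equation}
(take $C=\{t:u(t)\ne v(t)\}$).

By hypothesis the functions $h_{u,t}(x,y)=f(x,u[t,y(t)])$, where
$u\in Y$ and $t\in S$, have the Namioka property on $X\times Y$.
For fixed $x$ and $t$ this expression is continuous in $(u,y)\in
Y\times Y$. So $u\mapsto h_{u,t}^x$ maps $Y$ continuously into
$C(Y)$, and its image is compact. Apply Proposition 4.1 to these
functions with $\delta=\varepsilon/(k+1)$ to get $A\subseteq A_0$
and $\mathcal W$. Let $N\subseteq B$ be a finite set which meets
every member of $\mathcal W$.

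Given $b\in B$, take $c\in N$ such that $b$ and $c$ lie in one
member of $\mathcal W$. Put $u_0=b$ and $u_i=u_{i-1}[t_i,c(t_i)]$
for $1\le i\le k$. With $h=h_{u_{i-1},t_i}$ we have
$$
|f(x,u_{i-1})-f(x,u_i)|=|h(x,b)-h(x,c)|\le\delta
\quad\mbox{for almost all }x\in A.
$$
The points $u_k$ and $c$ of $B$ agree on $S$, so (\ref{tail})
holds for them. Adding these $k+1$ inequalities, we get
$|f(x,b)-f(x,c)|\le2\varepsilon$ for almost all $x\in A$. Since
$\varepsilon$ is arbitrary, Proposition 2.1
applies.~$\diamondsuit$

Each function $(x,z)\mapsto f(x,u[t,z])$ is again a $KC$-function.
So the hypothesis is automatic when all $Y_t$ are Kempisty spaces,
and we obtain \cite[Theorem 4.6]{M1}.

\begin{corollary}
The class of compact Kempisty spaces is closed under arbitrary
products.
\end{corollary}

\section{$KC$-mappings into metric spaces}

Proposition 4.1 also yields the remaining theorem of \cite{M1},
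numbered 5.2 there.

\begin{theorem}
Let $X$ be a Baire space and $Y$ a compact space. If all
$KC$-functions on $X\times Y$ have the Namioka property, then so
does every $KC$-mapping $f$ from $X\times Y$ into a metric space
$Z$.
\end{theorem}

{\bf Proof.} For $u\in Y$ put $h_u(x,y)=d(f(x,u),f(x,y))$. Since
$\|h_u^x-h_v^x\|\le d(f(x,u),f(x,v))$ and $f^x(Y)$ is compact, the
set $\{h_u^x:u\in Y\}$ is totally bounded in $C(Y)$.

Each $h_u$ has the Namioka property. Indeed, let $\varepsilon>0$
and let $U\subseteq X$ be nonempty and open. By (F1) there are a
nonempty open $V\subseteq U$ and $z\in Z$ with
$d(f(x,u),z)\le\varepsilon$ for $x\in V$. The $KC$-function
$g(x,y)=d(z,f(x,y))$ has the Namioka property, so by (F3) we may
shrink $V$ until $\omega_{g_y}(V)\le\varepsilon$ for all $y$. As
$|h_u-g|\le\varepsilon$ on $V\times Y$, each $h_u(\cdot,y)$ has
oscillation at most $3\varepsilon$ on $V$, and (F3) applies.

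Now, given $\varepsilon$ and $U$, apply Proposition 4.1 to the
functions $h_u$ with $\delta=\varepsilon$ and $A_0=U$. If $b$ and
$c$ lie in one member of the resulting cover $\mathcal W$, then
$$
d(f(x,b),f(x,c))=|h_b(x,c)-h_b(x,b)|\le\varepsilon
\quad\mbox{for almost all }x\in A.
$$
It remains to use Proposition 2.1 with $B=Y$ and a finite set $N$
which meets every member of $\mathcal W$.~$\diamondsuit$

\end{document}
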